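\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\red}{\mathrm{R}}
\newcommand{\blue}{\mathrm{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{On the Total Multiplicity of Monochromatic Complete Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the edges of $K_n$ red and blue, where $n$ is large. We show that there are at least
$n^{\frac{4}{15}\log n}$ monochromatic complete subgraphs, and that this many can be found of a single size $r$ with
\[
0.36\log n< r=O(\log n).
\]
The best earlier bound on the total number was $n^{(\frac14-o(1))\log n}$, proved by Feige, Kenyon and Kogan~\cite{FKK}. Random colorings have $n^{(\frac12+o(1))\log n}$ monochromatic complete subgraphs.

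We also show that the product of the numbers of red and of blue complete subgraphs is at least $n^{\frac{8}{15}\log n}$, and that monochromatic complete subgraphs have average size at least $0.36\log n$. The proofs use the entropy of a random path in a Ramsey tree.
\end{abstract}

\section{Introduction}

How large a monochromatic complete subgraph must appear when the edges of $K_n$ are colored with two colors? Erd\H{o}s and Szekeres~\cite{ES} found one of size about $\frac12\log n$, and Erd\H{o}s~\cite{E47} showed that no more than $2\log n$ can be guaranteed. The constant $\frac12$ was first improved by Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS}.

This paper concerns the counting version of the question, which goes back to Sz\'ekely~\cite{Sz}: how many monochromatic complete subgraphs, of all sizes together, must such a coloring have? The answer is $n^{\Theta(\log n)}$, and the problem is to find the constant in the exponent. The best lower bound so far comes from counting all the ways of running the Erd\H{o}s--Szekeres argument. We show that this count is never tight.

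\subsection{Main results}

Sz\'ekely~\cite{Sz} placed the constant between $0.1576$ and $\frac12$, where the upper bound comes from random colorings. Feige, Kenyon and Kogan~\cite{FKK} raised the lower bound to $\frac14$. The following theorem is proved in Section~\ref{sec:main}.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. If $n$ is large enough, then every $2$-coloring of $K_n$ has at least
\[
n^{\frac{4}{15}\log n}
\]
monochromatic complete subgraphs of size $r$, for some $r$ with $0.36\log n<r\le C\log n$.
\end{thm}

The same exponent holds for the geometric mean of the two colors.

\begin{thm}\label{thm:product}
If $n$ is large enough, then in every $2$-coloring of $K_n$ the number of red complete subgraphs times the number of blue complete subgraphs is at least $n^{\frac{8}{15}\log n}$.
\end{thm}

The previous bound on this product was $n^{(\frac12-o(1))\log n}$, obtained by Bal, Cutler and Pebody~\cite{BCP} with the method of~\cite{FKK}.

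The statement one would most like to have is that random colorings are asymptotically optimal, so that $\frac4{15}$ can be replaced by $\frac12-o(1)$. We neither prove nor disprove it. We also note that the subgraphs counted in~\cite{FKK} have sizes between $0.3\log n$ and $0.7\log n$. Theorem~\ref{thm:main} raises the count and the lower end of this range, but does not keep the upper end.

Here is the idea of the proof. A random run of the Erd\H{o}s--Szekeres argument produces a red complete subgraph $K^\red$ and a blue one $K^\blue$, whose joint entropy is at least about $\frac12\log^2n$. The constant $\frac14$ follows from $H(K^\red)+H(K^\blue)\ge H(K^\red,K^\blue)$. For it to be tight, $K^\red$ and $K^\blue$ must be nearly independent, and each must have nearly the largest entropy possible in its color. These two requirements conflict. If $K^\red$ has nearly the largest entropy, then few vertices extend its late part, so its late vertices carry much information about its early ones. But the process picks each vertex before deciding on its color. Hence the blue vertices also carry information about the earlier red ones, and $K^\red$ and $K^\blue$ are far from independent.

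\subsection{Additional results}

It is shown in~\cite{FKK} that monochromatic complete subgraphs have average size at least $(1-\sqrt{1/2}-o(1))\log n\approx0.29\log n$. In Section~\ref{sec:average} we improve this as well.

\begin{thm}\label{thm:average}
If $n$ is large enough, then in every $2$-coloring of $K_n$ the monochromatic complete subgraphs have average size at least $0.36\log n$.
\end{thm}

Section~\ref{sec:ramsey} records what a decision on the constant $\frac12$, in either direction, would imply for diagonal Ramsey numbers.

\subsection{Notation, Definitions, and Background}

We write $\log$ for the logarithm to base $2$ and $\ln$ for the logarithm to base $e$. Throughout, we consider a coloring of the edges of the complete graph on a set $V$ of $n$ vertices, and $L=\log n$. The colors are $\red$ and $\blue$, and $\bar c$ is the color other than $c$. The empty set and single vertices count as complete subgraphs of both colors. The diagonal Ramsey number is denoted by $R(k)$.

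A \emph{$c$-sequence} is a sequence of distinct vertices, possibly empty, in which every pair is joined in color $c$. For such a sequence $K$, let $N_c(K)$ be the set of vertices outside $K$ that are joined in color $c$ to all of $K$.

The proofs involve a parameter $\delta=\delta(n)$, which may be any function with
\[
\sqrt L\le\delta=o(L).
\]
Once $\delta$ is chosen, all asymptotic notation refers to $n\to\infty$ and is uniform over the colorings, and $n$ is assumed to be large. We write $x\lesssim y$, or $y\gtrsim x$, for $x\le y+o(L^2)$.

We denote Shannon entropy by $H$. We use the chain rule and the fact that conditioning does not increase entropy. We also use that $H(X)\le h$ if $X$ takes at most $2^h$ values, and that $H(X)\ge h$ if each value has probability at most $2^{-h}$.

\subsection{Related Work}

The closest work is that of Feige, Kenyon and Kogan~\cite{FKK}, and we take two ideas from it. The first is the Ramsey tree with biased thresholds, in which each path gives one complete subgraph of each color. The second is to bound the number of choices for a vertex of a path when the \emph{later} vertices of its color are known. They use this in~\cite[Section 4.2]{FKK} to reach a constant of about $0.32$ for colorings whose largest monochromatic complete subgraph has size $(\frac12+o(1))\log n$. By~\cite{CGMS}, no such colorings exist.

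Sz\'ekely~\cite{Sz} bounded the number of monochromatic complete subgraphs from above by adding one vertex at a time and applying an off-diagonal Ramsey bound to the set of candidates. Our Lemma~\ref{lem:szekely} follows this scheme. It assumes a bound on the number of monochromatic complete subgraphs, where he assumes a bound on their size.

For subgraphs of a fixed size $k$, Erd\H{o}s~\cite{E62} proved that there are at least $\binom nk/\binom{R(k)}k$ monochromatic ones. Conlon~\cite{Con} improved this to $n^kC_0^{-(1+o(1))k^2}$ for large $n$, with $C_0\approx2.18$. His proof also varies the thresholds during the Erd\H{o}s--Szekeres process.

After~\cite{CGMS}, the bound $R(k)\le\rho^{k+o(k)}$ was proved with $\rho=3.8$ by Gupta, Ndiaye, Norin and Wei~\cite{GNNW}, with $\rho=3.546$ by Kim and Liu~\cite{KL}, and with $\rho=3.4451$ by Chen, Fan and Wang~\cite{CFW}. Smaller values have been announced. Substituting such a bound into the inequality of Erd\H{o}s gives the constant $1/(4\log\rho)$ for our problem, which is below $\frac14$ whenever $\rho>2$. We use neither these results nor the book algorithm behind them.

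\section{The construction of Adaptive Ramsey Trees}\label{sec:tree}

As in~\cite{FKK}, each node of our tree has a \emph{bag} of vertices and one child for each vertex of the bag. The bag of a child is the red or the blue neighborhood of its vertex in the bag of the parent. The new feature is the rule that chooses between the two. It depends on how well the vertex can be predicted from the earlier vertices of one color. We describe the tree through a random path from its root.

\subsection{Construction of a random path}

Let $m=\lfloor0.27L\rfloor$. Steps $t<m$ are \emph{early} and steps $t\ge m$ are \emph{late}. Before step $t$ we have vertices $v_0,\dots,v_{t-1}$ with colors $c_0,\dots,c_{t-1}$, a bag $X_t$, and a real number $\ell_t$, which will be a lower bound on $\log|X_t|$. Initially $X_0=V$ and $\ell_0=L-1$.

Let $K_t^c$ be the subsequence of $v_0,\dots,v_{t-1}$ formed by the vertices of color $c$. The \emph{$c$-view} before step $t$ consists of $K_t^c$ and the list $c_0,\dots,c_{t-1}$. Step $t$ is as follows.

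\begin{enumerate}
\item Choose $v_t$ uniformly at random from $X_t$.

\item For each color $c$, let $\pi_t^c$ be the conditional distribution of $v_t$, given that step $t$ is reached with the present $c$-view. Set
\[
d_t^c=\max\Big\{0,\ \log\frac1{\pi_t^c(v_t)}-\ell_t\Big\}.
\]
This is not circular, because the law of the process up to the choice of $v_t$ has already been defined.

\item If the step is early, set for each color $c$
\[
q_t^c=\frac{|K_t^c|+1}{t+2}.
\]
(This is Laplace's rule of succession.) If the step is late and
\begin{equation}\label{eq:stop}
\ell_t<\delta\qquad\text{or}\qquad\max\{d_t^\red,d_t^\blue\}>1.83\,\ell_t,
\end{equation}
then stop, leave $v_t$ uncolored, and put $T=t$. At any other late step set
\[
g_t^c=\ell_t+0.65\,d_t^c-0.35\,d_t^{\bar c},\qquad q_t^c=2^{-g_t^c/\ell_t}.
\]

\item Let $c_t$ be a color $c$ with $|X_t\cap N_c(v_t)|\ge q_t^c(|X_t|-1)$, choosing red if both qualify. Set
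\[
X_{t+1}=X_t\cap N_{c_t}(v_t),\qquad \ell_{t+1}=\ell_t+\log q_t^{c_t}.
\]
\end{enumerate}

Write $K^c=K_T^c$. It is a $c$-sequence, and $X_t\subseteq N_c(K_t^c)$ for every $t$. Let $j_c=|K_m^c|$ be the number of early vertices of color $c$, and let $\Delta=j_\blue-j_\red$.

\begin{lem}\label{lem:defined}
The process is well defined. On every path $m\le T\le4L$, and for all $t\le T$ we have $\delta-3\le\ell_t\le L$ and $|X_t|\ge2^{\ell_t}$.
\end{lem}

\begin{proof}
The color $c_t$ exists if $q_t^\red+q_t^\blue\le1$. This is clear at early steps. At late steps it is Lemma~\ref{lem:square} with $x=d_t^\red/\ell_t$ and $y=d_t^\blue/\ell_t$.

Multiplying the early thresholds gives, for $t\le m$,
\begin{equation}\label{eq:laplace}
\ell_t=L-1-\log(t+1)-\log\binom{t}{|K_t^\red|}.
\end{equation}
In particular $\ell_t\ge\delta$ for $t\le m$. At a late step that does not stop we have $\frac13\le g_t^c/\ell_t\le3$, so $\ell_t$ drops by at least $\frac13$ and at most $3$. Hence $\ell_t\ge\delta-3$ throughout, and there are at most $3L$ such steps.

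Every threshold $q$ satisfies $q/(1-q)\le L$, and so $q(|X_t|-1)+L\ge q(|X_t|+L)$. By induction $|X_t|+L\ge2^{\ell_t+1}$. Since $2^{\ell_t}\ge2^{\delta-3}\ge L$, it follows that $|X_t|\ge2^{\ell_t}$. In particular no bag is empty.
\end{proof}

\begin{lem}\label{lem:sums}
On every path,
\[
\sum_{t<m}\ell_t\gtrsim0.23355L^2,\qquad
\frac{\ell_m^2}2\gtrsim0.26645L^2+1.95\Delta^2,\qquad
\sum_{m\le t<T}g_t^{c_t}\ge\frac{\ell_m^2-\ell_T^2}2 .
\]
\end{lem}

\begin{proof}
By~\eqref{eq:laplace} we have $\ell_t\ge L-t-O(\log L)$ for $t\le m$. This gives the first bound, as $0.27-0.27^2/2=0.23355$.

The Chernoff bound gives $\binom m{j_\red}\le2^me^{-\Delta^2/(2m)}$, so
\[
\ell_m\ge0.73L+\frac{\Delta^2}{0.54L\ln2}-O(\log L).
\]
The second bound follows, as $0.73^2/2=0.26645$ and $0.73/(0.54\ln2)>1.95$.

For $m\le t<T$ we have $\ell_{t+1}=\ell_t-g_t^{c_t}/\ell_t$, so $\ell_t^2-\ell_{t+1}^2\le2g_t^{c_t}$. Summing gives the third bound.
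\end{proof}

\subsection{Restricting to paths of one type}\label{sec:type}

Call a path \emph{regular} if for all $t\le T$ and both colors $c$,
\begin{equation}\label{eq:regular}
\ell_t-\delta\le\log\frac1{\pi_t^c(v_t)}\le\log|N_c(K_t^c)|+\delta .
\end{equation}

\begin{lem}
The random path is regular with probability $1-o(1)$.
\end{lem}

\begin{proof}
Fix $t$ and $c$, and condition on the entire path before step $t$. This determines $\ell_t$, $X_t$ and $\pi_t^c$. At most $2^{\ell_t-\delta}$ vertices $v$ have $\pi_t^c(v)>2^{\delta-\ell_t}$, and $v_t$ is uniform on at least $2^{\ell_t}$ vertices. So the left inequality fails with probability at most $2^{-\delta}$.

Now condition only on the $c$-view. Then $v_t$ has distribution $\pi_t^c$, which is supported on $N_c(K_t^c)$. The vertices that violate the right inequality have total probability at most $2^{-\delta}$. A union bound over $t\le4L$ and $c$ completes the proof.
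\end{proof}

The \emph{type} of a regular path consists of $T$, the colors $c_0,\dots,c_{T-1}$, and the integer parts of $\ell_t,d_t^\red,d_t^\blue$ for $t\le T$. These integer parts lie in $[0,2L]$, so there are $2^{O(L\log L)}$ types. Hence there is a type such that the event $\cE$, that the path is regular and of this type, has probability at least $2^{-o(L^2)}$.

We now condition the random path on $\cE$, and all entropies of its vertices refer to the conditioned path. The functions $\pi_t^c$ keep their original meaning. We also fix one reference path in $\cE$, and from now on $\ell_t$ and $d_t^c$ denote its values. They are thus constants, and the values on any other path in $\cE$ differ from them by less than $1$.

\begin{lem}\label{lem:entropy}
The following hold for each color $c$.
\begin{enumerate}
\item[(a)] $H(K^\red,K^\blue)\gtrsim\sum_{t<T}\ell_t$.
\item[(b)] $H(K^c)\gtrsim\sum_{t<T:\,c_t=c}(\ell_t+d_t^c)$.
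\item[(c)] $H(v_t\mid K_t^c)\le\ell_t+d_t^c+2$ for every $t<T$, whether or not $c_t=c$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The colors are fixed on $\cE$, so $(K^\red,K^\blue)$ determines $(v_0,\dots,v_{T-1})$. Before conditioning, any value of this sequence that occurs in $\cE$ has probability $\prod_{t<T}|X_t|^{-1}\le\prod_{t<T}2^{1-\ell_t}$. Conditioning multiplies probabilities by at most $2^{o(L^2)}$.

(b) Fix a path in $\cE$. Let $F_t$ be the event that the unconditioned process reaches step $t$ with the same $c$-view as this path. Then $F_{t+1}\subseteq F_t$. If $c_t=c$, then by the definition of $d_t^c$ and the left side of~\eqref{eq:regular},
\[
\Pr(F_{t+1}\mid F_t)\le\pi_t^c(v_t)\le2^{-\ell_t-d_t^c+\delta+2}.
\]
The conditional probability of this value of $K^c$ is at most $\Pr(F_T)/\Pr(\cE)$. The claim follows, since $(\delta+2)T=o(L^2)$.

(c) On $\cE$, the value of $K_t^c$ determines the $c$-view, and hence the distribution $\pi_t^c$. Every possible value $v$ of $v_t$ has $\pi_t^c(v)\ge2^{-\ell_t-d_t^c-2}$. So there are at most $2^{\ell_t+d_t^c+2}$ such values.
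\end{proof}

If the process stops while its bag is still large, then one of the two sequences has a much larger common neighborhood.

\begin{lem}\label{lem:end}
There is a color $c$ such that $\log|N_c(K^c)|\ge2.83\,\ell_T-3\delta$ on every path in $\cE$.
\end{lem}

\begin{proof}
If $\ell_T<\delta$, then the right side is negative, and $N_c(K^c)$ contains $v_T$. Otherwise~\eqref{eq:stop} gives a color $c$ with $d_T^c>1.83\,\ell_T>1$. Every path in $\cE$ then has $\log(1/\pi_T^c(v_T))\ge2.83\,\ell_T-2$, and we apply the right side of~\eqref{eq:regular}.
\end{proof}

\subsection{The information shared by the two colors}

Let $h_c$ be the conditional entropy of the early vertices of $K^c$ given its late vertices. The next lemma is the main step. It turns upper bounds on $h_\red$ and $h_\blue$ into a gain over the Erd\H{o}s--Szekeres count.

\begin{lem}\label{lem:key}
\[
H(K^\red)+H(K^\blue)\gtrsim1.35\sum_{t<m}\ell_t+\frac{\ell_m^2-\ell_T^2}2-0.35\,(h_\red+h_\blue).
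\]
\end{lem}

\begin{proof}
Put
\[
D=\sum_{t<T}d_t^{c_t},\qquad D'=\sum_{m\le t<T}d_t^{\bar c_t}.
\]
Expose first the blue vertices in order, then the late red vertices, and finally the early red vertices. By the chain rule, and dropping some of the conditioning,
\[
H(K^\red,K^\blue)\le\sum_{t<T:\,c_t=\blue}H(v_t\mid K_t^\blue)
+\sum_{m\le t<T:\,c_t=\red}H(v_t\mid K_t^\blue)+h_\red .
\]
Apply Lemma~\ref{lem:entropy}(a) on the left and Lemma~\ref{lem:entropy}(c) on the right, and cancel the terms $\ell_t$ that appear on both sides. This gives
\[
\sum_{t<m:\,c_t=\red}\ell_t-h_\red\lesssim
\sum_{t<T:\,c_t=\blue}d_t^\blue+\sum_{m\le t<T:\,c_t=\red}d_t^\blue .
\]
Adding the same inequality with the colors exchanged, we get
\begin{equation}\label{eq:flow}
D+D'\gtrsim\sum_{t<m}\ell_t-h_\red-h_\blue .
\end{equation}
All the $d_t^c$ are nonnegative, so the definition of $g_t^c$ and Lemma~\ref{lem:sums} give
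\begin{equation}\label{eq:late}
\sum_{m\le t<T}\ell_t+0.65D-0.35D'\ge\frac{\ell_m^2-\ell_T^2}2 .
\end{equation}
Finally, by Lemma~\ref{lem:entropy}(b),
\begin{align*}
H(K^\red)+H(K^\blue)&\gtrsim\sum_{t<T}\ell_t+D\\
&=\sum_{t<m}\ell_t+\Big(\sum_{m\le t<T}\ell_t+0.65D-0.35D'\Big)+0.35\,(D+D').
\end{align*}
Substituting~\eqref{eq:flow} and~\eqref{eq:late} proves the lemma.
\end{proof}

\section{Extensions of Monochromatic Complete Subgraphs}\label{sec:extensions}

This section provides the tools for bounding the terms $h_\red$, $h_\blue$ and $\ell_T$ in Lemma~\ref{lem:key}. It does not depend on Section~\ref{sec:tree}, and every statement in it also holds with the colors exchanged.

\subsection{Weighted counts}

For $U\subseteq V$ and a color $c$, define
\[
W_c(U)=\log\sum_K2^{-\delta|K|},
\]
where $K$ ranges over the $c$-sequences in $U$. Write $W_c=W_c(V)$. Then $W_c(U)$ is nonnegative and nondecreasing in $U$. A sequence of length at least $k$ splits uniquely into its first $k$ vertices and the rest. Therefore, for every $k$,
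\begin{equation}\label{eq:split}
2^{W_c(U)}\ge2^{-\delta k}\sum_{K}2^{W_c(U\cap N_c(K))},
\end{equation}
where now $K$ ranges over the $c$-sequences of length $k$ in $U$.

The next lemma is a counting form of the biased Erd\H{o}s--Szekeres argument.

\begin{lem}\label{lem:ES}
Let $2^{-\delta}\le p\le1-2^{-\delta}$ and $y\ge0$. If $|U|\ge2^{y+\delta+2}$, then
\[
W_\red(U)\log\frac1p+W_\blue(U)\log\frac1{1-p}\ge\frac{y^2}2 .
\]
\end{lem}

\begin{proof}
We use induction on $|U|$, under the weaker hypothesis $|U|+2^\delta\ge2^{y+\delta+2}$. It implies $|U|\ge2^{y+\delta+1}$. Each vertex of $U$ has at least $p(|U|-1)$ red neighbors or at least $(1-p)(|U|-1)$ blue neighbors in $U$. By symmetry we may assume that at least half of the vertices are of the first kind. Among these choose $v$ so that $U'=U\cap N_\red(v)$ has the smallest value of $W_\red(U')$. By~\eqref{eq:split} with $k=1$,
\[
W_\red(U)\ge y+W_\red(U').
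\]
Let $s=\log(1/p)$. If $y<s$, then $sW_\red(U)\ge y^2$, which suffices. Suppose that $y\ge s$. Since $2^\delta(1-p)\ge p$, we have $|U'|+2^\delta\ge p(|U|+2^\delta)$. So the induction hypothesis applies to $U'$ and $y-s$. As $W_\blue(U)\ge W_\blue(U')$, the left side of the claim is at least $sy+(y-s)^2/2\ge y^2/2$.
\end{proof}

\begin{cor}\label{cor:size}
If $W_\red,W_\blue\le L^2$, then every nonempty $U\subseteq V$ satisfies
\[
\log|U|\le2.138\,(W_\red(U)+1)^{1/3}(W_\blue+1)^{1/6}+\delta+2 .
\]
\end{cor}

\begin{proof}
Let $\alpha=W_\red(U)+1$, $\beta=W_\blue+1$ and $y=\log|U|-\delta-2$. We may assume that $y\ge0$. Since $1\le\alpha,\beta\le L^2+1$, we can take $p=\alpha/(\alpha+\beta)$ in Lemma~\ref{lem:ES}. Together with Lemma~\ref{lem:power} for $x=\alpha/\beta$, this gives
\[
\frac{y^2}2\le\alpha\log\Big(1+\frac\beta\alpha\Big)+\beta\log\Big(1+\frac\alpha\beta\Big)
\le2.285\,\alpha^{2/3}\beta^{1/3}.
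\]
It remains to note that $\sqrt{4.57}<2.138$.
\end{proof}

\subsection{An entropy version of Sz\'ekely's bound}

A random red sequence whose entropy is close to $W_\red$ cannot have many red extensions.

\begin{lem}\label{lem:extend}
If $K$ is a random red sequence of fixed length $k$, then
\[
\E\,W_\red(N_\red(K))\le W_\red-H(K)+\delta k .
\]
\end{lem}

\begin{proof}
Let $P$ be the distribution of $K$. By~\eqref{eq:split} and Jensen's inequality,
\[
W_\red+\delta k\ge\log\E\Big[\frac{2^{W_\red(N_\red(K))}}{P(K)}\Big]\ge\E\,W_\red(N_\red(K))+H(K).\qedhere
\]
\end{proof}

It follows that a short part of such a sequence has small entropy given the rest.

\begin{lem}\label{lem:szekely}
Fix $0<\theta<1$, and suppose that $W_\red,W_\blue\le L^2$. Let $K=(x_1,\dots,x_k)$ be a random red sequence, and let $0\le j\le k\le4L$. Then
\[
H(x_1,\dots,x_j\mid x_{j+1},\dots,x_k)\lesssim
\Big(\frac1\theta-1\Big)\big(W_\red-H(K)\big)+\frac{1.702}{\sqrt{1-\theta^2}}\,W_\blue^{1/4}j^{3/2}.
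\]
\end{lem}

\begin{proof}
For $0\le i\le k$ let
\[
Y_i=N_\red(x_{i+1},\dots,x_k),\qquad
\alpha_i=W_\red-H(x_{i+1},\dots,x_k)+\delta(k+L).
\]
By Lemma~\ref{lem:extend} we have $\alpha_i\ge\E\,W_\red(Y_i)+\delta L\ge\delta L$. Let $i\ge1$. Since $x_i\in Y_i$, Corollary~\ref{cor:size} and Jensen's inequality give
\[
\alpha_i-\alpha_{i-1}=H(x_i\mid x_{i+1},\dots,x_k)\le\E\log|Y_i|
\le2.138\,\alpha_i^{1/3}(W_\blue+1)^{1/6}+\delta+2 .
\]
This difference also lies in $[0,L]$, so $\alpha_i\le(1+1/\delta)\alpha_{i-1}$. Moreover $(\delta+2)(\delta L)^{-1/3}=o(L^{1/3})$. By the concavity of $x^{2/3}$,
\[
\alpha_i^{2/3}-\alpha_{i-1}^{2/3}\le\frac23\cdot\frac{\alpha_i-\alpha_{i-1}}{\alpha_{i-1}^{1/3}}
\le\frac23\cdot2.138\,W_\blue^{1/6}+o(L^{1/3}).
\]
Summing over $1\le i\le j$ yields
\[
\alpha_j^{2/3}\le\alpha_0^{2/3}+\frac23\cdot2.138\,W_\blue^{1/6}j+o(L^{4/3}).
\]
The convexity of $x^{3/2}$, with weights $\theta^2$ and $1-\theta^2$, gives
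$(a+b)^{3/2}\le a^{3/2}/\theta+b^{3/2}/\sqrt{1-\theta^2}$ for $a,b\ge0$. Since $(\frac23\cdot2.138)^{3/2}<1.702$, we obtain
\[
\alpha_j\lesssim\frac{\alpha_0}\theta+\frac{1.702}{\sqrt{1-\theta^2}}\,W_\blue^{1/4}j^{3/2}.
\]
The entropy in the statement equals $\alpha_j-\alpha_0$, and $\alpha_0=W_\red-H(K)+o(L^2)$.
\end{proof}

\section{Counting Monochromatic Complete Subgraphs}\label{sec:main}

We first prove the main result for the weighted counts.

\begin{thm}\label{thm:weighted}
For large enough $n$ we have $W_\red+W_\blue\ge0.5334L^2$.
\end{thm}

\begin{proof}
We may assume that $W_\red,W_\blue\le L^2$. Take the conditioned random path of Section~\ref{sec:type}, and put $\sigma_c=W_c-H(K^c)$. Lemma~\ref{lem:key} says that
\begin{equation}\label{eq:start}
W_\red+W_\blue\gtrsim\sigma_\red+\sigma_\blue+1.35\sum_{t<m}\ell_t+\frac{\ell_m^2}2
-\frac{\ell_T^2}2-0.35\,h_\red-0.35\,h_\blue .
\end{equation}
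We bound the three negative terms.

The conclusions of Section~\ref{sec:tree} are symmetric in the colors, so we may assume that the color in Lemma~\ref{lem:end} is blue. Apply Lemma~\ref{lem:ES} to $U=N_\blue(K^\blue)$, with $p=31/32$ and $y=2.83\,\ell_T-4\delta-2$. As $2.83^2>8$, we get
\[
4\ell_T^2\lesssim W_\red\log\frac{32}{31}+5\,W_\blue(N_\blue(K^\blue)).
\]
(If $y<0$, then $\ell_T=o(L)$ and this holds trivially.) Take expectations, and use Lemma~\ref{lem:extend} and $\log\frac{32}{31}<0.046$. This gives
\begin{equation}\label{eq:endloss}
\frac{\ell_T^2}2\lesssim\frac58\,\sigma_\blue+0.0058\,W_\red .
\end{equation}

Next apply Lemma~\ref{lem:szekely} to $K^\red$ with $j=j_\red$ and $\theta=7/27$, and to $K^\blue$ with $j=j_\blue$ and $\theta=14/29$. We have
\[
0.35\cdot1.702\cdot\frac{27}{\sqrt{680}}<0.617,\qquad
0.35\cdot1.702\cdot\frac{29}{\sqrt{645}}<0.681 .
\]
Using also Lemma~\ref{lem:amgm}, we obtain
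\begin{align}
0.35\,h_\red&\lesssim\sigma_\red+0.617\,W_\blue^{1/4}j_\red^{3/2}
\le\sigma_\red+0.025\,W_\blue+0.85\,j_\red^2,\label{eq:hred}\\
0.35\,h_\blue&\lesssim\frac38\,\sigma_\blue+0.681\,W_\red^{1/4}j_\blue^{3/2}
\le\frac38\,\sigma_\blue+0.0192\,W_\red+1.06\,j_\blue^2.\label{eq:hblue}
\end{align}

Substitute~\eqref{eq:endloss}, \eqref{eq:hred} and~\eqref{eq:hblue} into~\eqref{eq:start}. The terms $\sigma_\red$ and $\sigma_\blue$ cancel, and Lemma~\ref{lem:sums} gives
\begin{align*}
1.025\,(W_\red+W_\blue)
&\gtrsim1.35\sum_{t<m}\ell_t+\frac{\ell_m^2}2-0.85\,j_\red^2-1.06\,j_\blue^2\\
&\gtrsim0.58174L^2+1.95\Delta^2-0.85\,j_\red^2-1.06\,j_\blue^2 .
\end{align*}
Since $j_\red=(m-\Delta)/2$, $j_\blue=(m+\Delta)/2$ and $m\le0.27L$,
\begin{align*}
0.85\,j_\red^2+1.06\,j_\blue^2&=0.4775\,(m^2+\Delta^2)+0.105\,m\Delta\\
&\le0.03481L^2+0.4775\Delta^2+0.02835L|\Delta| .
\end{align*}
Completing the square shows that $1.4725\Delta^2-0.02835L|\Delta|\ge-0.00014L^2$. Therefore
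\[
1.025\,(W_\red+W_\blue)\gtrsim(0.58174-0.03481-0.00014)L^2=0.54679L^2 .
\]
The theorem follows, because $0.54679/1.025>0.53345$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
If some monochromatic complete subgraph has more than $L^2$ vertices, then its subsets already give the bound. Otherwise take $\delta=\sqrt L$. For $k\le L^2$ we have $k!\le2^{\delta k}$, so the number of complete subgraphs of color $c$ is at least $2^{W_c}$. Now apply Theorem~\ref{thm:weighted}, noting that $0.5334>\frac8{15}$.
\end{proof}

To locate the size in Theorem~\ref{thm:main}, we show that short sequences contribute little.

\begin{lem}\label{lem:short}
Let $M\ge\max\{W_\red,W_\blue,\frac4{15}L^2\}$. For each color $c$ and each $k\le0.361L$, the number of $c$-sequences of length $k$ is at most $2^{M-10^{-5}L^2}$.
\end{lem}

\begin{proof}
If $M>L^2$, the trivial bound $n^k$ suffices. Let $M\le L^2$. We may assume that there is a $c$-sequence of length $k$, and we let $K$ be a uniformly random one. Lemma~\ref{lem:szekely} with $j=k$ and $\theta=1/20$ gives
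\[
H(K)\lesssim19\,(M-H(K))+1.705\,M^{1/4}k^{3/2}.
\]
We have $k\le0.7\sqrt M$ and $1.705\cdot0.7^{3/2}<0.999$. Hence $H(K)\lesssim M-5\cdot10^{-5}M$. Since $M\ge\frac4{15}L^2$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no constant $C$ works. Then there are colorings with $n\to\infty$, and numbers $C_n\to\infty$, for which the conclusion fails with $C_n$ in place of $C$. By decreasing $C_n$ we may assume that $C_n\le\sqrt L$. Then $\delta=L/C_n$ is an admissible choice of $\delta$.

Assume by symmetry that $W_\red\ge W_\blue$. By Theorem~\ref{thm:weighted} we have $W_\red\ge0.2667L^2$. Let $s_k$ be the number of red sequences of length $k$. For some $0\le k\le n$,
\begin{equation}\label{eq:onesize}
\log s_k\ge W_\red+\delta k-\log(n+1).
\end{equation}
Lemma~\ref{lem:short} with $M=W_\red$ shows that $k>0.361L$.

\textbf{Case 1:} $k\le C_nL$. Then $k!\le2^{\delta k}$. By~\eqref{eq:onesize}, the number of red complete subgraphs of size $k$ is at least $2^{W_\red}/(n+1)>2^{\frac4{15}L^2}$. This is a contradiction.

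\textbf{Case 2:} $k>C_nL$. Let $r=\lfloor C_nL\rfloor$, and let $(x_1,\dots,x_k)$ be a uniformly random red sequence of length $k$. Its distribution is invariant under permutations, so $H(x_i\mid x_1,\dots,x_{i-1})$ is nonincreasing in $i$. Hence, by~\eqref{eq:onesize},
\[
\log s_r\ge H(x_1,\dots,x_r)\ge\frac rk\log s_k\ge\delta r=(1-o(1))L^2 .
\]
As $r\le L^{3/2}$, we have $\log r!=o(L^2)$. So there are at least $2^{(1-o(1))L^2}$ red complete subgraphs of size $r$, which is again a contradiction.
\end{proof}

\section{The average size of monochromatic complete subgraphs}\label{sec:average}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let the coloring have $2^M$ monochromatic complete subgraphs. It suffices to show that only a fraction $o(1)$ of them have size at most $0.361L$.

If $M>L^2$, this holds because $V$ has at most $(L+1)2^{0.361L^2}$ subsets of such sizes. Suppose that $M\le L^2$, and take $\delta=\sqrt L$. No monochromatic complete subgraph has more than $L^2$ vertices, so $W_\red,W_\blue\le M$ as in the proof of Theorem~\ref{thm:product}. Theorem~\ref{thm:weighted} then gives $M\ge\frac4{15}L^2$. By Lemma~\ref{lem:short}, the fraction in question is at most $2(L+1)2^{-10^{-5}L^2}=o(1)$.
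\end{proof}

\section{Relations with diagonal Ramsey numbers}\label{sec:ramsey}

Let $N(n)$ be the least number of monochromatic complete subgraphs in a $2$-coloring of $K_n$, and let
\[
\gamma=\liminf_{n\to\infty}\frac{\log N(n)}{\log^2n}.
\]
We now know that $\frac4{15}\le\gamma\le\frac12$. The following proposition only restates arguments of Erd\H{o}s~\cite{E62} and Sz\'ekely~\cite{Sz}. We include it to put the remaining gap in context.

\begin{prop}
\[
\frac1{4\gamma}\le\limsup_{k\to\infty}\frac{\log R(k)}k\le\sqrt{\frac{2-\frac12\log e}{\gamma}} .
\]
\end{prop}

\begin{proof}
Let $\gamma'>\gamma$. For infinitely many $n$ there is a coloring with at most $n^{\gamma'L}$ monochromatic complete subgraphs. Let $k=\lfloor2\gamma'L\rfloor+1$. A random set of $\lfloor\sqrt n\rfloor$ vertices contains a given $k$-set with probability at most $n^{-k/2}<n^{-\gamma'L}$. So some such set contains no monochromatic $K_k$, and $R(k)>\sqrt n$. This gives the left inequality.

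Sz\'ekely~\cite{Sz} proved that a coloring with no monochromatic $K_k$ has at most $2^{(2-\frac12\log e)k^2+O(k\log k)}$ monochromatic complete subgraphs (see also~\cite[Section 4.1]{FKK}). Applying this with $n=R(k)-1$ gives the right inequality.
\end{proof}

Thus $\gamma=\frac12$ would imply $R(k)\le3.03^k$ for large $k$, which is below the bounds of~\cite{CFW,GNNW,KL}. On the other hand, $\gamma<\frac12$ would improve the lower bound $R(k)\ge2^{k/2}$ of~\cite{E47} by an exponential factor for infinitely many $k$.

\appendix
\section{Three elementary inequalities}

\begin{lem}\label{lem:square}
For $0\le x,y\le1.83$ we have
$2^{-(1+0.65x-0.35y)}+2^{-(1+0.65y-0.35x)}\le1$.
\end{lem}

\begin{proof}
The left side is convex in $(x,y)$, so it suffices to check the corners of the square. It equals $1$ at $(0,0)$ and $2^{-0.549}$ at $(1.83,1.83)$. At the other two corners it equals
\[
\tfrac12\big(2^{-1.1895}+2^{0.6405}\big)<\tfrac12(0.439+1.559)<1.\qedhere
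\]
\end{proof}

\begin{lem}\label{lem:power}
For $x>0$ we have $\log(1+x)+x\log(1+1/x)\le2.285\,x^{2/3}$.
\end{lem}

\begin{proof}
Call the left side $\phi(x)$. Since $\phi'(x)=\log(1+1/x)$, the derivative of $\phi(x)/x^{2/3}$ has the sign of
\[
f(x)=x\ln(1+1/x)-2\ln(1+x).
\]
The function $(1+x)f'(x)=(1+x)\ln(1+1/x)-3$ has derivative $\ln(1+1/x)-1/x<0$, and it decreases from $+\infty$ to $-2$. So $f$ first increases from $f(0^+)=0$ and then decreases to $-\infty$. Hence $f$ has a unique positive root $x_0$, and $\phi(x)/x^{2/3}$ is largest there.

We have $f(0.192)<0.3506-0.3512<0$, so $x_0<0.192$. The equation $f(x_0)=0$ gives $\phi(x_0)=3\log(1+x_0)$. The function $\log(1+x)/x^{2/3}$ is increasing on $(0,\frac12]$, since there $\frac{x}{1+x}\ge\frac23x>\frac23\ln(1+x)$. Therefore
\[
\frac{\phi(x_0)}{x_0^{2/3}}\le\frac{3\log1.192}{0.192^{2/3}}<\frac{0.7602}{0.3328}<2.285.\qedhere
\]
\end{proof}

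\begin{lem}\label{lem:amgm}
For $x,j\ge0$ we have
\[
0.617\,x^{1/4}j^{3/2}\le0.025\,x+0.85\,j^2,\qquad
0.681\,x^{1/4}j^{3/2}\le0.0192\,x+1.06\,j^2 .
\]
\end{lem}

\begin{proof}
The inequality of arithmetic and geometric means, applied to $ax$ and three copies of $bj^2/3$, gives
$ax+bj^2\ge(\frac{256}{27}ab^3)^{1/4}x^{1/4}j^{3/2}$. It remains to check that
\[
\tfrac{256}{27}\cdot0.025\cdot0.85^3>0.145>0.617^4,\qquad
\tfrac{256}{27}\cdot0.0192\cdot1.06^3>0.216>0.681^4.\qedhere
\]
\end{proof}

\end{document}
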